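# A Short Proof of Linear-Time ℓ₂/ℓ₂ Sparse Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Nakos proved that $\ell_2/\ell_2$ sparse recovery is possible with $m=O((k/\epsilon)\log n)$ measurements, column sparsity $O(\log n)$, and decoding time $O(m)$. We give a much shorter proof. Each coordinate is hashed to two buckets, and the decoder repeatedly subtracts the largest candidate it has seen. The analysis is one deterministic inequality, summed over a tree. The only outside tools are the basic Count-Sketch guarantee and a linear-time error-correcting code.

## 1. Introduction

For $x\in\mathbb R^n$ and $S\subseteq[n]$, let $x_S$ agree with $x$ on $S$ and vanish elsewhere. Let $x_{-k}$ be $x$ with its $k$ largest entries in absolute value set to zero. We prove the main theorem of Fischer and Nakos [FN25].

**Theorem.** *Fix $\delta\in(0,1)$. For all $n\ge2$, $1\le k\le n$ and $0<\epsilon<1$, there is a random matrix $A\in\{0,\pm1\}^{m\times n}$ with $m=O((k/\epsilon)\log n)$ rows and $O(\log n)$ nonzero entries per column, and a decoder with worst-case running time $O(m)$, such that the following holds. For every $x\in\mathbb R^n$, the decoder maps $Ax$ to a $3k$-sparse vector $x'$ that, with probability at least $1-\delta$, satisfies*
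$$\|x-x'\|_2\le(1+\epsilon)\|x_{-k}\|_2 .$$

Hidden constants depend only on $\delta$. As in [FN25], arithmetic and comparisons have unit cost, and the decoder can look up the random choices that define $A$. The output is a list of index–value pairs.

**Previous work.** Count-Sketch [CCF04] achieves these row and column bounds, but its decoder examines all $n$ coordinates. Gilbert, Li, Porat and Strauss [GLPS12] obtained $O((k/\epsilon)\log(n/k))$ rows with decoding time $(k/\epsilon)\operatorname{polylog} n$. This number of rows matches the lower bound of Price and Woodruff [PW11]. Nakos and Song [NS19] reduced the time to $O(m\log n)$. Fischer and Nakos [FN25] reached time $O(m)$, with $\log n$ in place of $\log(n/k)$, by a technique they call weighted hypergraph peeling. Theirs is the only earlier proof of the theorem that we know.

**What is new.** Our contribution is the proof, along with the changes to the sketch and decoder that make it possible. The bounds are those of [FN25]. There are two main ideas.

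1. **Signs give a deterministic decoding condition.** We store $\pm1$ codewords in each bucket and decode from the signs of the measurements. A coordinate is then found as soon as its magnitude exceeds the tail noise plus the sum of the other large magnitudes in its bucket. This condition is deterministic, so the decoder's adaptivity causes no dependence problem. The other magnitudes appear with coefficient exactly $1$, so the resulting inequalities telescope over a tree. Errors from earlier subtractions are terms of the same sum and need no separate analysis.

2. **Greedy order replaces the threshold.** The decoder always subtracts its largest candidate and stops after a fixed number of rounds. It never estimates the noise level. We analyze a single moment of its run: just before it first picks a small coordinate.

Section 5 lists the parts of the earlier proof that these ideas remove.

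**Borrowed ideas.** From [FN25] we keep the plan of peeling coded buckets using estimates from a separate Count-Sketch. Coded buckets appear in [GLPS12]. Peeling is familiar from invertible Bloom lookup tables [GM11], and the two-table random graph from cuckoo hashing [PR01]. Price [Pri11] bounded a coordinate's error by the total noise in its connected component, in the setting where the support is given. Lemma 2 is an analogue for unknown support. Lemma 4 is a standard exchange argument [PW11, NS19, FN25], which we reprove.

## 2. Two standard tools

**Fact A (Count-Sketch [CCF04]).** *For every integer $K\ge1$ there is a random $\{0,\pm1\}$ matrix $\Phi$ with $O(K\log n)$ rows and $O(\log n)$ nonzero entries per column with the following property. For every $x$, the sketch $\Phi x$ determines a vector $\hat x$, any entry of which can be computed in time $O(\log n)$, such that with probability at least $1-\delta/3$,*
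$$\|\hat x-x\|_\infty\le \|x_{-K}\|_2/\sqrt K .$$

We recall the proof. Hash the coordinates, with random signs, into $16K$ cells, and estimate $x_i$ by its sign times the value of its cell. With probability at least $15/16$, this cell contains none of the $K$ largest coordinates, except possibly $i$ itself. The remaining coordinates contribute variance at most $\|x_{-K}\|_2^2/(16K)$. By Chebyshev's inequality, the estimate has the stated accuracy with probability at least $7/8$. Take the median of $O(\log(n/\delta))$ independent copies, and a union bound over $i$.

**Fact B (linear-time codes [Spi96]).** *There is an absolute constant $\gamma\in(0,1)$ with the following property. For every $n\ge 2$ there are $L=\Theta(\log n)$ and maps*
$$\operatorname{Enc}:[n]\to\{\pm1\}^L,\qquad \operatorname{Dec}:\{\pm1\}^L\to[n],$$
*both computable in time $O(\log n)$, such that $\operatorname{Dec}(s)=i$ whenever $s$ differs from $\operatorname{Enc}(i)$ in at most $\gamma L$ positions.*

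The code is constructed once, together with $A$. If its decoding algorithm exceeds the time bound or returns no valid index, we let $\operatorname{Dec}$ return $1$.

## 3. The sketch and the decoder

Set
$$K=\left\lceil \frac{100k}{\delta\epsilon}\right\rceil,\qquad B=\left\lceil\frac{6K}{\gamma\delta}\right\rceil .$$
Let $V=V_1\sqcup V_2$ be a set of *buckets*, with $|V_1|=|V_2|=B$. For each $i\in[n]$, choose
$$h_1(i)\in V_1,\qquad h_2(i)\in V_2,\qquad \sigma_i\in\{\pm1\},$$
all uniformly and independently. Write $e_i=\{h_1(i),h_2(i)\}$ and $c_i=\sigma_i\operatorname{Enc}(i)$. Note that $\Pr[v\in e_i]=1/B$ for every bucket $v$.

**The sketch** $Ax$ consists of the Count-Sketch from Fact A with parameter $K$, together with the vectors
$$y_v=\sum_{i:\,v\in e_i}x_i\,c_i\in\mathbb R^L\qquad(v\in V).$$

We say that bucket $v$ *names* the indices $\operatorname{Dec}(\operatorname{sgn}y_v)$ and $\operatorname{Dec}(-\operatorname{sgn}y_v)$. Signs are taken entrywise, with $\operatorname{sgn}0=1$.

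**The decoder** keeps a set $C$ of candidates and a set $R\subseteq C$ of picked indices.

> 1. Let $C$ be the set of all indices named by the buckets, and let $R=\emptyset$.
> 2. Repeat $2K$ times, stopping early if $C=R$:
>    - Pick $i\in C\setminus R$ with the largest $|\hat x_i|$, and add it to $R$.
>    - For both $v\in e_i$, set $y_v\leftarrow y_v-\hat x_i c_i$, and add to $C$ the indices that $v$ now names.
> 3. Let $S$ consist of the $\min(3k,|R|)$ indices $i\in R$ with the largest $|\hat x_i|$. Output $x'=\hat x_S$.

After step 1 and after each round of step 2, the set $C$ contains every index currently named by a bucket.

**Cost.** The matrix has $m=2BL+O(K\log n)=O((k/\epsilon)\log n)$ rows and $2L+O(\log n)=O(\log n)$ nonzero entries per column.

The decoder processes a bucket at most $2B+4K$ times. Each time, it spends $O(\log n)$ on the subtraction, the two decodings and the two Count-Sketch queries. We store $C$ in a balanced search tree and $C\setminus R$ in a heap. Both have at most $n$ elements, so each operation costs $O(\log n)$. Sorting $R$ in step 3 costs $O(K\log n)$. The total time is $O(m)$ on every run.

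## 4. Correctness

Fix $x$, and put $\tau=\|x_{-k}\|_2$ and $\Delta=\tau/\sqrt K$. Order the indices by decreasing $|x_i|$. Let $T$ consist of the first $k$ indices and $H$ of the first $\min(n,k+K)$. Then $T\subseteq H$, $|H|\le2K$, and
$$\sum_{j\notin H}x_j^2\le\tau^2,\qquad |x_j|\le\Delta\quad\text{for all }j\notin H. \tag{1}$$
The last bound holds because the $K$ entries indexed by $H\setminus T$ have magnitude at least $|x_j|$, and their squares sum to at most $\tau^2$.

The coordinates in $H$ define a bipartite multigraph $G$ on $V$, with edges $e_i$ for $i\in H$. The other coordinates define the noise in each bucket:
$$z_v=\sum_{j\notin H:\,v\in e_j}x_jc_j,\qquad \nu_v=\frac{\|z_v\|_2}{\sqrt{\gamma L}},\qquad w_v=3\Delta+\nu_v .$$
By the definition of $\nu_v$, at most $\gamma L$ entries of $z_v$ exceed $\nu_v$ in absolute value.

For $i\in H$, let $U_i$ be the set of vertices reachable from $h_1(i)$ in $G$ without using the edge $e_i$, and put
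$$W_i=\sum_{v\in U_i}w_v .$$

We use two events:

- $\mathcal E$ is the event that $\|\hat x-x\|_\infty\le\Delta$. Since $K\ge k$, Fact A gives $\Pr[\mathcal E]\ge1-\delta/3$.
- $\mathcal F$ is the event that $G$ is a forest, where two parallel edges count as a cycle.

We show that a missed coordinate $i\in H$ has magnitude at most $W_i$, and that $W_i$ is typically $O(\Delta)$. From now on, $R$ denotes the final set of picks. Only Lemma 3 involves probability.

**Lemma 1 (local inequality).** *Assume $\mathcal E$. There is a vector $r\in\mathbb R^n$, with $r_i=x_i$ for all $i\notin R$, such that for every $i\in H$ and $v\in e_i$,*
$$|r_i|\le w_v+\sum_{j\in H\setminus\{i\}:\ v\in e_j}|r_j| . \tag{2}$$

*Proof.* Let $P$ be the longest initial sequence of picks that all lie in $H$. Consider the state of the decoder after these $|P|$ rounds, and let $r=x-\hat x_P$. At this moment,
$$y_v=z_v+\sum_{j\in H:\,v\in e_j}r_jc_j\qquad\text{for all }v\in V. \tag{3}$$
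Fix $i\in H$ and $v\in e_i$. With $C$ as it stands at this moment, there are three cases.

*Case $i\in P$.* Then $|r_i|=|x_i-\hat x_i|\le\Delta\le w_v$.

*Case $i\in C\setminus P$.* An unpicked candidate exists, and $|P|<|H|\le2K$. So the decoder makes another pick $j$, and $|\hat x_j|\ge|\hat x_i|$. By the maximality of $P$, we have $j\notin H$. Hence (1) gives
$$|r_i|=|x_i|\le|\hat x_j|+\Delta\le|x_j|+2\Delta\le3\Delta\le w_v .$$

*Case $i\notin C$.* Suppose that (2) fails. At every position where $z_v$ is at most $\nu_v$ in absolute value, the term $r_ic_i$ in (3) outweighs all the other terms together. So $\operatorname{sgn}y_v$ agrees with $\operatorname{sgn}(r_i)\,\sigma_i\operatorname{Enc}(i)$ in all but at most $\gamma L$ positions. By Fact B, bucket $v$ names $i$. This contradicts $i\notin C$. ∎

**Lemma 2 (summing over a tree).** *Assume $\mathcal E$ and $\mathcal F$. Then $|x_i|\le W_i$ for every $i\in H\setminus R$.*

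*Proof.* The set $U_i$ spans a tree of $G$ that does not contain $h_2(i)$. Root this tree at $h_1(i)$. For a non-root vertex $v$, let $p(v)$ be the index of the edge from $v$ to its parent. For the root, let $p(v)=i$.

The edges of $G$ at a vertex $v\in U_i$ are exactly $e_{p(v)}$ and the edges $e_{p(u)}$ for the children $u$ of $v$. Thus (2) gives
$$|r_{p(v)}|-\sum_{u\text{ child of }v}|r_{p(u)}|\le w_v .$$
Sum over $v\in U_i$. Every term on the left cancels except $|r_i|$, which equals $|x_i|$. ∎

**Lemma 3 (the trees are small).** *We have $\Pr[\mathcal F]\ge1-\delta/3$, and $\mathbb E[\mathbf 1_{\mathcal F}W_i^2]\le54\Delta^2$ for every $i\in H$.*

*Proof.* Put $\lambda=|H|/B$, so that $\lambda\le\delta/3<1/3$.

*Cycles.* A cycle in $G$ has even length $\ell\ge2$. It yields distinct indices $j_1,\dots,j_\ell\in H$ with
$$h_1(j_1)=h_1(j_2),\quad h_2(j_2)=h_2(j_3),\quad\dots,\quad h_2(j_\ell)=h_2(j_1).$$
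These $\ell$ equations involve disjoint pairs of hash values, so a fixed list of indices satisfies them with probability $B^{-\ell}$. There are at most $|H|^\ell$ lists. Hence $\mathcal F$ fails with probability at most $\sum_{\ell\ge2}\lambda^\ell\le\lambda\le\delta/3$.

*Tree size.* Suppose $\mathcal F$ holds, and take an ordered pair $(u,u')\in U_i\times U_i$. The paths from $h_1(i)$ to $u$ and to $u'$ share their first $a\ge0$ edges, and then continue separately for $b\ge0$ and $b'\ge0$ edges. The pair is determined by $(a,b,b')$ and the list of the $a+b+b'$ edge indices. These indices are distinct elements of $H\setminus\{i\}$.

Now fix a triple $(a,b,b')$ and such a list, without conditioning on $\mathcal F$. Reveal $e_i$, and then the listed edges in order. To extend its path, each listed edge must contain one specified, already revealed vertex. This has probability $1/B$. Summing over all triples and lists,
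$$\mathbb E\big[\mathbf 1_{\mathcal F}|U_i|^2\big]\le\sum_{a,b,b'\ge0}\lambda^{a+b+b'}=(1-\lambda)^{-3}\le\frac{27}{8}.$$

*Noise.* The random signs make the cross terms in $\mathbb E\|z_v\|_2^2$ vanish. By (1) and $\gamma B\ge K$,
$$\mathbb E[\nu_v^2]=\frac1{\gamma B}\sum_{j\notin H}x_j^2\le\frac{\tau^2}{K}=\Delta^2 .$$
Therefore $\mathbb E[\nu_v]\le\Delta$ and $\mathbb E[w_v^2]\le16\Delta^2$.

The event $\mathcal F$ and the set $U_i$ depend only on the random choices for indices in $H$. The weights $w_v$ depend only on those for indices outside $H$. By Cauchy–Schwarz and this independence,
$$\mathbb E\big[\mathbf 1_{\mathcal F}W_i^2\big]\le\mathbb E\Big[\mathbf 1_{\mathcal F}\,|U_i|\sum_{v\in U_i}w_v^2\Big]\le16\Delta^2\,\mathbb E\big[\mathbf 1_{\mathcal F}|U_i|^2\big]\le54\Delta^2 .$$
∎

**Lemma 4 (keeping the top $3k$).** *Assume $\mathcal E$. Then*
$$\|x-x'\|_2^2\le\tau^2+\|x_{T\setminus R}\|_2^2+11k\Delta^2 .$$

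*Proof.* We have the identity
$$\|x-x'\|_2^2=\|(x-\hat x)_S\|_2^2+\tau^2+\|x_{T\setminus S}\|_2^2-\|x_{S\setminus T}\|_2^2 .$$
The first term on the right is at most $3k\Delta^2$. If $S=R$, we are done.

Otherwise $|S|=3k$. Let $\mu=\min_{j\in S}|x_j|$. By the choice of $S$, every $i\in R\setminus S$ satisfies $|x_i|\le\mu+2\Delta$, and hence $x_i^2\le2\mu^2+8\Delta^2$. Since $|T|=k$ and $|S\setminus T|\ge2k$,
$$\|x_{T\setminus S}\|_2^2\le\|x_{T\setminus R}\|_2^2+2k\mu^2+8k\Delta^2,\qquad \|x_{S\setminus T}\|_2^2\ge2k\mu^2 .$$
Substituting these bounds into the identity proves the lemma. ∎

**Proof of the theorem.** The resource bounds were shown in Section 3. By Lemma 3 and Markov's inequality, with probability at least $1-\delta/3$,
$$\mathbf 1_{\mathcal F}\sum_{i\in T}W_i^2\le\frac{162k\Delta^2}{\delta}. \tag{4}$$
(If $\Delta=0$, the left side is zero almost surely.) So $\mathcal E$, $\mathcal F$ and (4) all hold with probability at least $1-\delta$.

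In that case, Lemma 2 gives $\|x_{T\setminus R}\|_2^2\le162k\Delta^2/\delta$. By Lemma 4 and the choice of $K$,
$$\|x-x'\|_2^2\le\tau^2+\frac{173k}{\delta}\cdot\frac{\tau^2}{K}\le(1+2\epsilon)\tau^2\le(1+\epsilon)^2\|x_{-k}\|_2^2 .$$
∎

## 5. Comparison with the earlier proof

Both proofs use Count-Sketch, a linear-time code and the final exchange argument. The remaining steps compare as follows.

| Task | In [FN25] | Here |
|---|---|---|
| Deciding what to subtract | The tail-estimation sketch of [NS19], a threshold test, and heavy, light and intermediate coordinates | Pick the largest candidate |
| Decoding a bucket | Balanced codewords, Chebyshev and Chernoff bounds, and a union bound over possible recovered sets to handle adaptivity | The triangle inequality (last case of Lemma 1) |
| Accumulated estimation errors | The refined Count-Sketch analysis of Minton and Price [MP14], a maximum-load bound, and a union bound over error profiles | No separate argument: the errors are terms of (2) |
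| Bounding missed coordinates | Weighted peeling sequences, an inductive failure-probability bound, and a separate unicyclic case | A telescoping sum (Lemma 2) |
| Random structure | A structure theorem for random hypergraphs, and a bound on an exponentially weighted component size | Two geometric series (Lemma 3) |
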